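# Quasiconvexity in amalgams: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** I. Kapovich proved that a finitely generated subgroup of a word hyperbolic amalgam over a virtually cyclic group is quasiconvex exactly when its conjugates meet the factors in quasiconvex subgroups. We give a short proof in the Cayley graph, based on one slim triangle and a telescoping sum. It applies to any quasiconvex amalgamated subgroup. We also recover Kapovich's combination theorem for groups whose finitely generated subgroups are all quasiconvex.

## 0. Introduction

Let $G$ be a word hyperbolic group with a fixed finite generating set, and write $|g|$ for word length. Quasiconvex subgroups of $G$ can be recognized either by geodesics or by lengths.

**Proposition-Definition** (see [3, III.Γ.3.5–3.7]). A subset $Q\subseteq G$ is *$\epsilon$-quasiconvex* if every geodesic with both ends in $Q$ stays within $\epsilon$ of $Q$. It is *quasiconvex* if this holds for some $\epsilon$. A subgroup $H$ is quasiconvex if and only if it is *undistorted*, that is, there are a finite set $Z\subseteq H$ and a constant $K$ such that each $h\in H$ is a product of at most $K|h|+K$ elements of $Z$. In this case $H$ is word hyperbolic.

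**Definition.** Following [8], *property (Q)* means that a group is word hyperbolic and all its finitely generated subgroups are quasiconvex.

Our purpose is to give short proofs of two known theorems.

**Theorem A.** *Let $G=A_1*_CA_{-1}$ be word hyperbolic, with $C$ virtually cyclic. If both factors have property (Q), then so does $G$.*

This is deduced from the following criterion.

**Theorem B.** *Let $G=A_1*_CA_{-1}$ be word hyperbolic, with $C$ quasiconvex in $G$ (for instance, virtually cyclic). Then both factors are quasiconvex in $G$, and for a finitely generated subgroup $H\le G$ the following are equivalent:*

*(a) $H$ is quasiconvex in $G$;*

*(b) $gHg^{-1}\cap A_i$ is quasiconvex in $A_i$ for all $g\in G$ and $i=\pm1$.*

For virtually cyclic $C$ these are the main results of Kapovich [8]. His proof compares normal forms in $G$ with normal forms for the induced splitting of $H$, through a long case analysis, and then constructs quasigeodesic normal forms in both groups. Gitik [5] proved Theorem A when $C$ is malnormal in one factor. The criterion for quasiconvex $C$ is due to Swarup [14, Theorem 2]; we quote it from [15, Section 6] and have not seen the original proof.

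Later treatments work inside larger theories. Bigdely and Wise [1] obtain criteria for relative quasiconvexity by gluing fine hyperbolic graphs and changing peripheral structures. Tomar [15] extends Swarup's theorem after constructing the Bowditch boundary of a graph of groups. Datta, Mandal and Tomar [4] prove a version of Theorem A for locally compact groups using boundaries and Cannon–Thurston maps.

The method closest to ours is that of coarse Lipschitz retractions in trees of spaces, introduced by Mitra [11] and developed by M. Kapovich and Sardar [9, Theorem 2.21] and by Halder and Sardar [6, Theorem D]. To apply it, one realizes $H$ as a tree of hyperbolic spaces inside a tree of spaces for $G$. One then checks that the nearest point projections in the vertex and edge spaces are compatible, and assembles them. Proposition A below is an elementary counterpart of that compatibility.

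Two changes make the present proof shorter. First, we replace the induced splitting of $H$ by a metric neighborhood $Y$ of $H$, so that all uniform constants come from the finiteness of balls. Second, we build one path instead of a retraction. To reach $h\in H$, we follow a geodesic toward $h$, step onto $Y$ at the next separating coset of $C$, and aim at $h$ again. Each step costs a bounded detour, and there are at most $|h|+1$ steps. No boundaries, projections, acylindricity or combination theorems are needed. Besides the Proposition-Definition and the existence of the Bass–Serre tree, we use only the textbook facts (F1)–(F3) of Section 1.

The same setup gives the following statement, which contains Corollary 4 of [8].

**Corollary 1.** *Let $G=A_1*_CA_{-1}$ be any finitely generated amalgam. A finitely generated subgroup that has finite intersection with every conjugate of each factor is undistorted.*

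## 1. Paths in an amalgamated product

### Notation and standard facts

Until Corollary 3.2, $G=A_1*_CA_{-1}$ is as in Theorem B. Choose a finite symmetric generating set $X\subseteq A_1\cup A_{-1}$ of $G$, with word metric $d$. A *path* is an edge-path in the Cayley graph, regarded as a sequence of elements of $G$, and $[p,q]$ denotes a geodesic path. Fix $\epsilon$ such that $C$, and hence every coset $gC$, is $\epsilon$-quasiconvex. Fix $\delta$ such that each side of a geodesic triangle lies within $\delta-1$ of the union of the other two.

**(F1)** *In a geodesic triangle with corners $p,q,x$, some point of $[p,x]$ is within $\delta$ of both $[p,q]$ and $[q,x]$.* Indeed, take the last point of $[p,x]$ that is within $\delta-1$ of $[p,q]$.

**(F2)** *A set at finite Hausdorff distance from a quasiconvex set is quasiconvex.* This holds because geodesic quadrilaterals are $2\delta$-slim. Comparing $gPg^{-1}$ with $gP$ shows that conjugates of a quasiconvex subgroup $P$ are quasiconvex.

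**(F3)** *Virtually cyclic subgroups are quasiconvex, and so is the intersection of two quasiconvex subgroups* ([3, III.Γ.3.10 and III.Γ.4.13], [13]).

### The Bass–Serre tree

Let $T$ be the Bass–Serre tree [12]. Its vertex set is $G/A_1\sqcup G/A_{-1}$, its edge set is $G/C$, and the edge $gC$ joins $gA_1$ to $gA_{-1}$. We also view these *vertex cosets* and *edge cosets* as subsets of $G$. Thus an edge coset is contained in each of its two endpoints, and distinct edge cosets are disjoint.

**Lemma 1.1.** *Let $V,W$ be vertex cosets. Any path from an element of $V$ to an element of $W$ meets every edge coset on the segment of $T$ from $V$ to $W$.*

*Proof.* Let the path be $g_0,\dots,g_m$. Each $g_{j-1}^{-1}g_j$ lies in a factor, so the edges $g_{j-1}C$ and $g_jC$ have a common endpoint. Hence the edges $g_0C,\dots,g_mC$ span a connected subgraph of $T$. This subgraph contains $V$ and $W$, and therefore the segment between them. ∎

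The next lemma is well known (see [2, Proposition 1.2] and [10]).

**Lemma 1.2.** *Each factor $A_i$ is quasiconvex in $G$. A subgroup of $A_i$ is quasiconvex in $A_i$ if and only if it is quasiconvex in $G$.*

*Proof.* Let $g\notin A_i$ be a point of a geodesic with both ends in $A_i$. Let $E\subseteq A_i$ be the first edge of the segment from $A_i$ to $gA_i$. By Lemma 1.1 the geodesic meets $E$ both before and after $g$, so $d(g,E)\le\epsilon$. Thus $A_i$ is quasiconvex, hence undistorted. It follows that a subgroup of $A_i$ is undistorted in $A_i$ exactly when it is undistorted in $G$. ∎

## 2. Geodesics near a finitely generated subgroup

### A neighborhood of the subgroup

Let $H\le G$ be generated by finitely many elements of length at most $r$. Let $B$ be the ball of radius $r$ about $1$, and put
$$Y=HB=\{g\in G: d(g,H)\le r\}.$$
The set $Y$ is invariant under left multiplication by $H$, and any two elements of $H$ are joined by a path in $Y$.

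For a vertex coset $V=gA_i$ put $H_V=H\cap gA_ig^{-1}$. This group preserves $Y\cap V$. If $y,y'\in Hb\cap V$, then $y'y^{-1}\in H_V$. Choosing one point from each nonempty set $Hb\cap V$ with $b\in B$, we obtain
$$Y\cap V=H_VF_V\quad\text{for a finite set }F_V. \tag{1}$$

For the rest of this section assume that
$$H_V\text{ is quasiconvex in }G\text{ for every vertex coset }V. \tag{2}$$

**Lemma 2.1.** *There are constants $\sigma\ge\epsilon$ and $R\ge 0$ with the following properties.*

*(i) For every vertex coset $V$, any geodesic with both ends in $Y\cap V$ stays within $\sigma$ of $H$.*

*(ii) If an edge coset $E$ meets $Y$, and $z\in G$ is within $\sigma+\delta$ of both $H$ and $E$, then $d(z,Y\cap E)\le R$.*

*Proof.* Both assertions are invariant under left multiplication by $H$.

(i) We may therefore assume that $V$ meets $B$, which leaves finitely many cosets $V$. For each of them, (1) shows that $Y\cap V$ is at finite Hausdorff distance from $H_V$. So $Y\cap V$ is quasiconvex by (2) and (F2). Take a common quasiconvexity constant $\kappa\ge\epsilon$ for these finitely many sets, and put $\sigma=\kappa+r$.

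(ii) We may assume that $|z|\le\sigma+\delta$. Then $E$ meets the ball of radius $2(\sigma+\delta)$ about $1$, which leaves finitely many pairs $(z,E)$. For each of them $d(z,Y\cap E)$ is finite, since $Y\cap E\ne\emptyset$. Let $R$ be the largest of these distances. ∎

Part (ii) is a variant of the familiar fact that a point near two subgroups is near their intersection (compare [13] and [7, Proposition 9.4]).

### Crossing one edge coset

**Proposition A.** *Let $V$ be a vertex coset, and let $E\subseteq V$ be an edge coset that meets $Y$. Any geodesic that starts in $Y\cap V$ and meets $E$ passes within $R$ of $Y\cap E$.*

*Proof.* Let $[p,x]$ be an initial part of the geodesic with $x\in E$, and pick any $q\in Y\cap E$. Since $p,q\in Y\cap V$, a geodesic $[p,q]$ stays within $\sigma$ of $H$. Since $q,x\in E$, a geodesic $[q,x]$ stays within $\epsilon\le\sigma$ of $E$. By (F1), some $z\in[p,x]$ is within $\sigma+\delta$ of both $H$ and $E$. Now apply Lemma 2.1(ii). ∎

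## 3. Proofs of Theorems A and B

*Proof of Theorem B.* The factors are quasiconvex by Lemma 1.2. For $V=gA_i$ we have $H_V=g(g^{-1}Hg\cap A_i)g^{-1}$, so (b) is equivalent to (2) by Lemma 1.2 and (F2). Also (a) implies (2), by (F2) and (F3). It remains to assume (2) and prove that $H$ is undistorted.

Let $h\in H$, and let
$$A_1=V_0,\ E_1,\ V_1,\ \dots,\ E_n,\ V_n=hA_1$$
be the successive vertices and edges of the segment of $T$ from $A_1$ to $hA_1$. By Lemma 1.1, every path from $1$ to $h$ meets each of the disjoint sets $E_k$. Applying this to a geodesic and to a path in $Y$ gives
$$n\le|h|+1\qquad\text{and}\qquad Y\cap E_k\neq\emptyset\quad(1\le k\le n). \tag{3}$$

We choose points $y_k\in Y\cap V_k$ inductively, starting with $y_0=1$. Suppose that $1\le k\le n$ and $y_{k-1}$ has been chosen. A geodesic $[y_{k-1},h]$ meets $E_k$ by Lemma 1.1. By Proposition A it passes within $R$ of a point $y_k\in Y\cap E_k\subseteq Y\cap V_k$. The triangle inequality gives
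$$d(y_{k-1},y_k)\le d(y_{k-1},h)-d(y_k,h)+2R .$$
Put $y_{n+1}=h\in Y\cap V_n$. Summing over $1\le k\le n$ and using (3), we get
$$\sum_{k=0}^{n}d(y_k,y_{k+1})\le |h|+2Rn\le(2R+1)|h|+2R. \tag{4}$$

Let $g_0,\dots,g_m$ be the path from $1$ to $h$ formed by the geodesics $[y_k,y_{k+1}]$. Its length $m$ is the left side of (4). Since $y_k,y_{k+1}\in Y\cap V_k$, Lemma 2.1(i) provides elements $h_j\in H$ with $d(g_j,h_j)\le\sigma$, and we may take $h_0=1$ and $h_m=h$. Each $h_{j-1}^{-1}h_j$ lies in the finite set
$$Z=\{u\in H:|u|\le2\sigma+1\}.$$
So $h$ is a product of at most $(2R+1)|h|+2R$ elements of $Z$. Neither $Z$ nor $R$ depends on $h$. Hence $H$ is undistorted, and therefore quasiconvex. ∎

Theorem A needs one more standard fact (compare [1, Lemma 2.5]). We include a proof, since it also follows from Lemma 1.1 and (1).

**Lemma 3.1.** *If $C$ is virtually cyclic and $H\le G$ is finitely generated, then $P=H\cap A_i$ is finitely generated for $i=\pm1$.*

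*Proof.* By (1), $Y\cap A_i=PF$ with $F$ finite, and we may assume that $1\in F$. Given $u\in P$, take a path in $Y$ from $1$ to $u$. Let $1=z_0,\dots,z_m=u$ be its successive visits to $A_i$.

If $z_{j-1}$ and $z_j$ are consecutive on the path, then $z_{j-1}^{-1}z_j\in X$. Otherwise choose a point $g$ of the path strictly between them, and let $E\subseteq A_i$ be the first edge of the segment from $A_i$ to $gA_i$. By Lemma 1.1, the subpaths from $z_{j-1}$ to $g$ and from $g$ to $z_j$ both meet $E$. They can do so only at $z_{j-1}$ and $z_j$, so $z_{j-1}^{-1}z_j\in C$.

Write $z_j=u_jf_j$ with $u_j\in P$, $f_j\in F$ and $f_0=f_m=1$. Then $u$ is the product of the elements
$$u_{j-1}^{-1}u_j\in P\cap f_{j-1}(X\cup C)f_j^{-1}.$$
Thus $P$ is generated by the finite set $P\cap FXF^{-1}$ and the finitely many sets $P\cap aCb^{-1}$ with $a,b\in F$. Each of the latter is empty or a right coset of $P\cap aCa^{-1}$. That group is virtually cyclic, hence finitely generated. ∎

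*Proof of Theorem A.* The group $C$ is quasiconvex by (F3). Let $H\le G$ be finitely generated. Lemma 3.1, applied to the conjugates of $H$, shows that every $gHg^{-1}\cap A_i$ is finitely generated. Property (Q) of the factors then gives condition (b), and Theorem B shows that $H$ is quasiconvex. ∎

**Corollary 3.2** (Corollary 1 of the Introduction). *Let $G=A_1*_CA_{-1}$ and $H\le G$ be finitely generated. If every $H_V$ is finite, then $H$ is undistorted.*

*Proof.* Lemma 1.1, (1) and (3) use neither the hyperbolicity of $G$ nor any hypothesis on $C$. By (1) the sets $Y\cap V$ are finite. There are only finitely many of them up to translation by $H$, so their diameters have a common bound $D$.

Given $h\in H$, use (3) to choose arbitrary points $y_k\in Y\cap E_k$, and put $y_0=1$ and $y_{n+1}=h$. The geodesics $[y_k,y_{k+1}]$ form a path from $1$ to $h$ of length at most $D(|h|+2)$ that stays within $D+r$ of $H$. The last paragraph of the proof of Theorem B now applies, with this length bound and with $D+r$ in place of $\sigma$. ∎
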